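\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\sm}{\setminus}
\newcommand{\isom}{\cong}
\newcommand{\sub}{\subseteq}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title{A short proof of the classification of locally finite connected-homogeneous digraphs with at most one end}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hamann's classification of the locally finite connected-homogeneous digraphs with at most one end.
It uses neither the reachability relation nor any earlier classification theorem.
We also show that one family in the original statement needs a condition on the degrees.
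\end{abstract}

\section{Introduction}

In a {\em homogeneous} graph or digraph, all isomorphisms between finite induced substructures are restrictions of automorphisms.
If this is required only of connected substructures, one speaks of {\em connected-homogeneous}, or {\em C-homogeneous}, graphs and digraphs.
For the classification of C-homogeneous graphs see~\cite{Enomoto,Gardiner,GrayMacpherson}.

Lachlan~\cite{Lachlan} determined the finite homogeneous digraphs and Cherlin~\cite{Cherlin} the countable ones.
C-homogeneous digraphs with more than one end were treated by Gray and M\"oller~\cite{GM} and by Hamann and Hundertmark~\cite{HH}.
Hamann~\cite{Hamann} settled the locally finite ones with at most one end, and his classification of the countable ones~\cite{HamannCountable} builds on that result.
He found four families: blown-up directed cycles, blow-ups of a digraph $H$ on eight vertices, certain tripartite digraphs $Y_k$, and quotients of a tree of directed triangles $T(2)$.
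His proof, the only one we know of, relies on Lachlan's theorem, on the reachability relation of Cameron, Praeger and Wormald~\cite{CPW}, and on the classification of the C-homogeneous bipartite graphs~\cite{GM}.
Most of it is devoted to showing that the reachability relation is not universal and to analyzing how the reachability digraphs intersect.

We prove the classification (Theorem~\ref{thm_Main}) without these tools.
The main step, in Section~\ref{sec_Ind}, concerns two non-adjacent successors $y,y'$ of a vertex~$x$.
The vertices that do not distinguish $y$ from $y'$ have a component $W$ containing~$x$, and a single automorphism exchanges $y$ and $y'$ while fixing all of~$W$.
This restricts the boundary of $W$ so much that either $y$ and $y'$ have many common neighbors, or $W$ is properly contained in an image of itself.
The second alternative yields two ends, and the first leads quickly to the digraphs on the list.
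The finite and the one-ended case are handled together.
An induction on the degree takes the place of Lachlan's theorem and reproves his list.

Some ingredients are known, although we include their proofs.
The division into cases, the passage to twin classes in Section~\ref{sec_NonInd} and the covering argument in Section~\ref{sec_Imprimitive} follow~\cite{Hamann}.
Lemma~\ref{lem_Matrix} is essentially the finite case of results in~\cite{GGK,Hamann2Partite}.
That one vertex splits a homogeneous set into at most three orbits is also exploited in \cite[Section~3]{Hamann} and \cite[Section~5]{HKS}.
The antipodal description of $H$ is Cherlin's~\cite{Cherlin}, and its connection with $\mathrm{SL}_2(3)$ is well known, see~\cite{GMPR}.

Our statement differs from \cite[Theorem~6.1]{Hamann} in three respects; numbers and wording refer to the first arXiv version.
We spell out local finiteness, which is assumed in the proof there, and we set aside the digraph with one vertex.
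We also require the quotients of $T(2)$ to have in- and out-degree~$2$.
This condition is implicit in \cite[Theorem~5.1\,(i)]{Hamann}.
It strengthens the assertion that every C-homogeneous digraph is on the list, and without it the converse is false (Example~\ref{ex_Quotient}).

\section{Preliminaries}

\subsection{Definitions}

The edges of a {\em digraph} $D$ form an asymmetric relation $\to$ on its vertex set~$VD$.
We put $[x,y]=1$ if $x\to y$, $[x,y]=-1$ if $y\to x$, and $[x,y]=0$ otherwise.
The sets of {\em successors}, {\em predecessors} and {\em neighbors} of $x$ are $N^+(x)$, $N^-(x)$ and $N(x)$.
We write $d^+$ and $d^-$ for the sizes of the first two when these do not depend on~$x$.
Vertex sets are identified with the subdigraphs they induce.
A {\em $2$-arc} is a path $x\to y\to z$; it is {\em induced} if $x$ and $z$ are not adjacent.
A triangle that is not directed is {\em transitive}.
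Two vertices are {\em twins} if they have the same successors and the same predecessors.
The word {\em dually} refers to reversing all edges.

Connectedness and ends are those of the underlying graph.
Deleting finitely many vertices from a connected locally finite digraph leaves finitely many components, and if two of them are infinite, then the digraph has at least two ends.

We write $C_m$ for the directed cycle on $\Z_m$ and $\bar K_n[C_3]$ for the disjoint union of $n$ directed triangles.
The digraph $D[\bar K_n]$ has vertex set $VD\times\{1,\ldots,n\}$, with $(u,a)\to(v,b)$ whenever $u\to v$.
The three twin classes of $C_3[\bar K_n]$ are its {\em parts}.
The digraph $Y_k$ has vertex set $\Z_3\times\{1,\ldots,k\}$ and the edges $(i,a)\to(i+1,b)$ with $a\neq b$.

The vertices of $H$ are the eight non-zero vectors of $\F_3^2$, and $[u,v]=\det(u,v)$, where $\F_3=\{0,1,-1\}$.
If $u\to v$, then $N^+(u)=\{v,v-u,v+u\}$ is a directed triangle, and every vertex $w$ is determined by $[u,w]$ and $[v,w]$.
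In particular, only the identity of $H$ fixes an edge.
The group $\mathrm{SL}_2(3)$ acts transitively on the edges of~$H$.

Let $T(2)$ be the connected digraph whose blocks are directed triangles, with each vertex in exactly two blocks.
A digraph is {\em locally $T(2)$} if every set $N(x)\cup\{x\}$ induces two directed triangles that share only~$x$, and no further edge.
For an equivalence relation $\sim$ on $VT(2)$, the quotient $T(2)_\sim$ has the classes as vertices and the images of the edges as edges.
The relation is {\em non-trivial} if it is neither equality nor universal.

We call a connected digraph {\em standard} if it is locally $T(2)$ or isomorphic to one of $C_m[\bar K_n]$, $H[\bar K_n]$, $Y_k$, where $m,k\geq 3$ and $n\geq 1$.

\subsection{Group action}

From here to the end of Section~\ref{sec_Ind}, $D$ is a connected locally finite C-homogeneous digraph with at least two vertices, and $\Gamma=\Aut(D)$.
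This group is transitive on vertices and on edges, so $d^+,d^-\geq 1$.
The pointwise stabilizer of a vertex set $U$ is $\Gamma_U$.

\begin{lem}\label{lem_Compact}
Every isomorphism $\varphi$ between connected induced subdigraphs of~$D$, finite or not, extends to an automorphism.
\end{lem}

\begin{proof}
Exhaust the domain of $\varphi$ by finite connected sets $A_1\sub A_2\sub\cdots$, let $a\in A_1$, and let $\alpha_i\in\Gamma$ agree with $\varphi$ on~$A_i$.
Every $\alpha_i$ maps each ball around $a$ onto the ball of the same radius around $a^\varphi$.
The balls are finite, so a diagonal subsequence is eventually constant on each of them.
Its limit is the required automorphism.
\end{proof}

Let $U$ be a connected vertex set.
Partition the vertices $v\notin U$ that have a neighbor in $U$ according to the function $u\mapsto[u,v]$ on~$U$, and call the resulting sets the {\em $U$-classes}.
Each of them is contained in $N^+(u)$ or $N^-(u)$ for some $u\in U$ and hence is finite.
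By Lemma~\ref{lem_Compact}, {\em every $U$-class is an orbit of\/ $\Gamma_U$, and if it is independent, then $\Gamma_U$ induces all its permutations.}

\begin{lem}\label{lem_Matrix}
Let $X$ and $Y$ be independent $U$-classes.
Then either $[x,y]$ is constant on $X\times Y$, or $|X|=|Y|$ and $[x,y]$ takes one value on a perfect matching between $X$ and $Y$ and one other value on all remaining pairs.
\end{lem}

\begin{proof}
Consider the matrix $([x,y])_{x\in X,y\in Y}$.
Its rows are rearrangements of each other, and every rearrangement of a row is a row.
The same is true of the columns.
So if the matrix is not constant, then no row or column is.
A non-constant row has at least $|Y|$ rearrangements, and exactly $|Y|$ only if all but one of its entries agree.
Thus $|X|\geq|Y|$, and likewise $|Y|\geq|X|$.
Hence all but one of the entries of a row agree, and each rearrangement occurs exactly once.
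\end{proof}

\subsection{Homogeneous digraphs}

An isomorphism between subsets of $N^+(x)$ becomes one between connected sets when we add $x\mapsto x$.
So $N^+(x)$, and dually $N^-(x)$, is a finite homogeneous digraph.
The next lemma will supply Lachlan's list from our induction hypothesis.

\begin{lem}\label{lem_Hom}
A finite homogeneous digraph $F$ whose components are standard is isomorphic to $C_4$, $\bar K_n[C_3]$, $C_3[\bar K_n]$ or~$H$.
\end{lem}

\begin{proof}
The ordered pairs of distinct non-adjacent vertices form at most one orbit.
So if $F$ is disconnected, then no component contains such a pair, and every component is~$C_3$.

Let $F$ be connected and different from all $C_3[\bar K_n]$.
Then $F$ contains an induced $2$-arc, so every ordered pair of distinct non-adjacent vertices is joined by a $2$-arc.
This fails for twins, for the pair $(2,0)$ in $C_m$ with $m\geq 5$, and for $(0,1)$ and $(0,2)$ in~$Y_k$.
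If $F$ is locally $T(2)$, then the two successors $y,y'$ of a vertex are joined by $2$-arcs in both directions, so they have three common neighbors.
Two of these lie on a triangle with~$y$, and the edge between them lies on two triangles, which is impossible.
Only $C_4$ and $H$ remain.
\end{proof}

\section{The non-independent case}\label{sec_NonInd}

Each of $N^+(x)$ and $N^-(x)$ contains an edge precisely when $D$ has a transitive triangle.
We deal with this situation first.

\begin{lem}\label{lem_NonInd}
Suppose that $D$ has a transitive triangle and that the components of $N^+(x)$ and $N^-(x)$ are standard.
Then $D\isom H[\bar K_n]$ for some $n\geq 1$.
\end{lem}

\begin{proof}
We begin by determining $F=N^+(x)$.

\begin{clm}\label{clm_Parts}
We have $F\isom C_3[\bar K_n]$ for some~$n$.
For every $z\in N^-(x)$, the parts of $F$ are the three sets $A_i=\{v\in F\mid [z,v]=i\}$, $i\in\{0,1,-1\}$.
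\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Parts}]
The non-empty sets $A_i$ are the orbits of $K=\Gamma_{\{z,x\}}$ on~$F$, so there are at most three orbits.
Moreover, $A_1$ is the set of successors of $x$ within $N^+(z)\isom F$.
We go through the list of Lemma~\ref{lem_Hom}.

If $F$ is $C_4$ or $\bar K_n[C_3]$, then $A_1$ is a single vertex, and $K$ fixes its component pointwise.
This forces $F\isom C_3$.
If $F\isom H$, then $A_1$ is a directed triangle, so $K$ induces a group of order $3$ on~$F$.
But $8$ is not a sum of at most three numbers from $\{1,3\}$.
Hence $F\isom C_3[\bar K_n]$.
Now $A_1$ is an independent set of size~$n$, that is, a part.
So $K$ preserves all three parts, and these are its orbits.
\end{proof}

The dual statement holds for $N^-(x)$.

\begin{clm}\label{clm_Twins}
The parts of $N^+(x)$ and of $N^-(x)$ are twin classes of~$D$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Twins}]
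Let $y,y'$ lie in one part of $N^+(x)$.
If $v$ is any common predecessor of $y$ and~$y'$, then they lie in one part of $N^+(v)$, so $[w,y]=[w,y']$ for all $w\in N(v)$ by Claim~\ref{clm_Parts}.
Thus every neighbor of $v$ in $N^-(y)$ is again a common predecessor.
Since $N^-(y)$ is connected, $N^-(y)=N^-(y')$.
The two vertices also have a common successor in $N^+(x)$, so dually $N^+(y)=N^+(y')$.
Conversely, a twin of $y$ lies in $N^+(x)$ and is not adjacent to~$y$, so it belongs to the same part.
The argument for $N^-(x)$ is dual.
\end{proof}

By transitivity all twin classes have size~$n$, so $D\isom Q[\bar K_n]$ for a connected digraph~$Q$.
In $Q$, the sets $N^+(x)$ and $N^-(x)$ are directed triangles, and by Claim~\ref{clm_Parts} and its dual every $y\in N(x)$ has exactly two successors and two predecessors in $N(x)$.
Hence $y$ has exactly one neighbor $\bar x$ outside $N(x)\cup\{x\}$, and $[\bar x,y]=-[x,y]$.
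As $\bar x$ has four neighbors in $N(y)$, it is adjacent to all four common neighbors of $x$ and~$y$.
Since $N(x)$ is connected, $\bar x$ does not depend on~$y$.

So $VQ=N(x)\cup\{x,\bar x\}$ consists of four pairs $\{u,\bar u\}$ of non-adjacent vertices, and $[\bar u,v]=-[u,v]$ for all $u,v$.
This rule determines $Q$ from the set $\{x\}\cup N^+(x)$, which contains one vertex of each pair and induces a directed triangle with a common predecessor.
The same description applies to $H$ with $\bar u=-u$.
Therefore $Q\isom H$.
\end{proof}

\section{The independent case}\label{sec_Ind}

Throughout this section $D$ has no transitive triangle, so all sets $N^+(x)$ and $N^-(x)$, and with them all $U$-classes, are independent.
We also assume that $D$ has at most one end.

Let $y\neq y'$ be two successors or two predecessors of a vertex~$x$.
Let $W(x,y,y')$ be the component containing $x$ of
\[
\{w\in VD\sm\{y,y'\}\mid [w,y]=[w,y']\},
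\]
and let
\[
Z(x,y,y')=N^+(y)\sm\bigl(N(x)\cup N(y')\bigr).
\]
These two sets are disjoint.
The following lemma is the heart of the proof.

\begin{lem}\label{lem_Swap}
If $Z=Z(x,y,y')$ has at least two elements, then none of them has a neighbor in $W=W(x,y,y')$.
\end{lem}

\begin{proof}
Suppose that one of them does.
Then all of them do, because $Z$ is an $\{x,y,y'\}$-class and $\Gamma_{\{x,y,y'\}}$ preserves~$W$.
Every vertex $v\neq y,y'$ with $[x,v]=[x,y]$ is adjacent to $x$ but to neither of $y,y'$, and so lies in~$W$.
Hence $\{y,y'\}$ is a $W$-class, and some $\tau\in\Gamma_W$ exchanges $y$ and~$y'$.
It also exchanges $Z$ with the $\{x,y,y'\}$-class $Z'=Z(x,y',y)$, which is disjoint from~$Z$.

For $z\in Z$, the vertices $z$ and $z^\tau$ lie in the same $W$-class, so $[z,z^\tau]=0$.
If there were an edge between $Z$ and~$Z'$, then $\tau$ would give one in the opposite direction.
All three values would then occur on $Z\times Z'$, contrary to Lemma~\ref{lem_Matrix}.
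So $Z\cup Z'$ is independent.

Take distinct $z_1,z_2\in Z$.
The set $W\cup\{z_1\}$ is connected, and $z_2$ and $z_2^\tau$ lie in the same $(W\cup\{z_1\})$-class.
So some $\alpha\in\Gamma_W$ fixes $z_1$ and maps $z_2$ to~$z_2^\tau$.
It preserves $\{y,y'\}$, and it fixes $y$ because $z_1$ is adjacent to $y$ but not to~$y'$.
This is a contradiction, since $y$ is adjacent to $z_2$ but not to~$z_2^\tau$.
\end{proof}

\begin{lem}\label{lem_Ends}
If $y,y'$ are distinct successors of~$x$, then $|Z(x,y,y')|\leq 1$.
\end{lem}

\begin{proof}
Suppose that $z,z'\in Z(x,y,y')$ are distinct, and put $W=W(x,y,y')$.
By Lemma~\ref{lem_Swap}, we have $[w,z]=[w,z']$ for every $w$ in the connected set $W\cup\{y\}$.
So $W\cup\{y\}\sub W(y,z,z')$.
An automorphism $\alpha$ that maps $(x,y,y')$ to $(y,z,z')$ therefore satisfies $W\subsetneq W^\alpha$.
Hence both $W$ and its complement are infinite.
But every vertex outside $W$ with a neighbor in $W$ lies in the finite set $\{y,y'\}\cup N(y)\cup N(y')$.
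Thus $D$ has at least two ends, a contradiction.
\end{proof}

No edge is directed from $N^-(x)$ to $N^+(x)$.
By Lemma~\ref{lem_Matrix} with $U=\{x\}$, the edges from $N^+(x)$ to $N^-(x)$ form one of the following, the same for all~$x$:
\begin{enumerate}[(a)]
\item an empty or a complete bipartite graph;
\item the complement of a perfect matching, with $d^+=d^-=d\geq 3$;
\item a perfect matching, with $d^+=d^-=d\geq 2$.
\end{enumerate}
We treat these cases in turn.
The first needs an observation that does not involve homogeneity.

\begin{lem}\label{lem_Cycle}
Let $F$ be a connected digraph with at most one end and with constant finite degrees $d^+,d^-\geq 1$.
If $N^+(x)=N^-(z)$ for every $2$-arc $x\to y\to z$, then $F\isom C_m[\bar K_n]$ for some $m\geq 3$ and $n\geq 1$.
The hypothesis on $2$-arcs holds in particular if every $2$-arc lies on a directed triangle.
\end{lem}

\begin{proof}
Choose vertices $x_i$, $i\in\Z$, with $x_i\to x_{i+1}$, and put $V_i=N^+(x_{i-1})=N^-(x_{i+1})$.
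For $v\in V_i$, the $2$-arcs $v\to x_{i+1}\to x_{i+2}$ and $x_{i-2}\to x_{i-1}\to v$ give $N^+(v)=V_{i+1}$ and $N^-(v)=V_{i-1}$.
So the sets $V_i$, each of size $n=d^+$, cover~$F$, and if $V_i$ meets $V_j$, then $V_{i+k}=V_{j+k}$ for all $k\in\Z$.
They are not pairwise disjoint, as $F$ would then have two ends.
Hence the sequence has a least period~$m$, and $F\isom C_m[\bar K_n]$, where $m\geq 3$ by asymmetry.

If every $2$-arc lies on a directed triangle and $x\to y\to z$, then $z\to x$, and therefore $x\to v$ if and only if $v\to z$.
\end{proof}

\begin{lem}\label{lem_CaseA}
In case {\em (a)} we have $D\isom C_m[\bar K_n]$ for some $m\geq 3$ and $n\geq 1$.
\end{lem}

\begin{proof}
If the bipartite graph is complete, Lemma~\ref{lem_Cycle} applies.
So let $D$ be triangle-free.
Reversing all edges if necessary, we may assume $d^+\geq d^-$.
By Lemma~\ref{lem_Cycle} it then suffices to show $N^+(x)\sub N^-(z)$ for every $2$-arc $x\to y\to z$.
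This is trivial for $d^+=1$, so let $d^+\geq 2$.

The $\{x,y\}$-classes $N^+(x)\sm\{y\}$ and $N^+(y)$ have different sizes.
By Lemma~\ref{lem_Matrix}, $[y',z]$ has the same value for all $y'$ in the first and all $z$ in the second.
This value is not $0$, by Lemma~\ref{lem_Ends}.
It is not $-1$, since $N^+(y)\cup\{x\}\sub N^-(y')$ would give $d^->d^+$.
So it is~$1$, as required.
\end{proof}

\begin{lem}\label{lem_CaseB}
In case {\em (b)} we have $D\isom Y_{d+1}$.
\end{lem}

\begin{proof}
Every edge lies on $d-1$ triangles and is the first edge of exactly one induced $2$-arc.
For a vertex~$x$, write $N^+(x)=\{y_1,\ldots,y_d\}$ and $N^-(x)=\{t_1,\ldots,t_d\}$ so that $y_i\to t_j$ if and only if $i\neq j$.

\begin{clm}\label{clm_Star}
If $x\to y\to z$ is an induced $2$-arc, then $N^+(x)=N^-(z)$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Star}]
Let $y=y_1$.
The group $\Gamma_{\{x,y\}}$ fixes $z$ and is transitive on $\{y_2,\ldots,y_d\}$, so $[y_i,z]$ has the same value for all $i\geq 2$.
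Suppose that this value is~$0$.
Then $Z(t_3,y_1,y_2)$ contains the distinct vertices $z$ and~$t_2$, and $t_2$ has the neighbor $x\in W(t_3,y_1,y_2)$.
This contradicts Lemma~\ref{lem_Swap}.
If the value is $-1$, then $N^+(z)$ contains $y_2,\ldots,y_d$ as well as $d-1$ predecessors of~$y$, so $2(d-1)\leq d$, which is false.
Hence the value is~$1$.
\end{proof}

By the claim, all induced $2$-arcs that start at a vertex $v$ end at one and the same vertex~$v^*$, and $N^-(v^*)=N^+(v)$.
Put $t_0=x^*$ and, by transitivity, choose $y_0$ with $y_0^*=x$.
Neither $t_0$ nor $y_0$ is adjacent to~$x$.
Let all indices now range over $\{0,\ldots,d\}$, and put $x_i=y_i^*$.
Then
\[
N^-(x_i)=N^+(y_i)=\{t_j\mid j\neq i\},
\]
so the $x_i$ are distinct.
Given $i\neq k$, choose $j\neq i,k$.
The $2$-arc $y_i\to t_j\to x_k$ is not induced, because $x_k\neq y_i^*$.
Hence $x_k\to y_i$.

We have found $d$ successors and $d$ predecessors for each member of the three families $(x_i)$, $(y_i)$, $(t_i)$, so there are no further vertices or edges.
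Each family is independent, as any two of its members have a common predecessor.
Each member has neighbors in both other families, so the families are disjoint.
Thus $D\isom Y_{d+1}$.
\end{proof}

\begin{lem}\label{lem_CaseC}
In case {\em (c)} we have $d=2$, that is, $D$ is locally $T(2)$.
\end{lem}

\begin{proof}
Every edge lies on exactly one triangle, and the $d$ triangles at a vertex $w$ partition $N(w)$.
In this proof a {\em pair} is an ordered pair of distinct non-adjacent vertices.

\begin{clm}\label{clm_Full}
A pair $(u,w)$ with at least two common neighbors has exactly $d$ of them.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Full}]
Each triangle at $w$ contains at most one neighbor of~$u$, since no edge lies on two triangles.
Suppose that a triangle $\{w,a,b\}$ contains none.
Let $v\neq v'$ be common neighbors of $u$ and~$w$, let $\{w,v',v''\}$ be a triangle, and choose the notation so that $[w,a]=[w,v'']$.
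Neither $a$ nor $v''$ is adjacent to $u$ or~$v$, so some element of $\Gamma_{\{u,v,w\}}$ maps $v''$ to~$a$.
It maps $v'$ to~$b$, so $b$ is adjacent to~$u$, a contradiction.
\end{proof}

The {\em shape} of an induced path $uvw$ is the sequence of signs of $[u,v]$ and $[v,w]$, and we say that the pair $(u,w)$ {\em admits} this shape.
Two pairs that admit a common shape lie in the same $\Gamma$-orbit.
For each of the four shapes, exactly $d(d-1)$ induced paths of that shape start at~$u$, and $\Gamma_u$ is transitive on them.
Hence every shape admitted by $(u,w)$ is realized by the same number
\[
\mu(u,w)=d(d-1)/|w^{\Gamma_u}|
\]
of paths from $u$ to~$w$.

Suppose that $d\geq 3$.
Let $y,y'$ be distinct successors of~$x$, and put $S=N^+(y)\sm N(x)$, so that $|S|=d-1\geq 2$.
By Lemma~\ref{lem_Ends}, some $z\in S$ is adjacent to~$y'$.
It follows that $(y,y')$ admits $(+,-)$.
This is clear if $y'\to z$.
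If $z\to y'$, then $(y,y')$ and $(x,z)$ both admit $(+,+)$ and so lie in one orbit, and $(x,z)$ admits $(+,-)$ by way of~$y'$.

Thus $y$ has exactly $\mu=\mu(y,y')$ common successors with each other successor of~$x$.
They lie in~$S$, as no edge at $x$ lies on two triangles.
So there are $(d-1)\mu$ edges from $N^+(x)\sm\{y\}$ to~$S$.
Since $\Gamma_{\{x,y\}}$ is transitive on~$S$, exactly $\mu$ of them end at~$z$.
Counting also the $2$-arc through~$y$, we obtain $\mu(x,z)=\mu+1$.

In particular, $(y,y')$ and $(x,z)$ lie in different orbits and admit no common shape.
So $(y,y')$ does not admit $(+,+)$.
Neither does $(y',y)$, which lies in the same orbit, and hence $(y,y')$ does not admit $(-,-)$.
Therefore $(y,y')$ admits exactly the shapes $(+,-)$ and $(-,+)$, while $(x,z)$ admits $(+,+)$ and possibly $(-,-)$.
Claim~\ref{clm_Full} now gives $d=2\mu$ and $d\in\{\mu+1,\,2(\mu+1)\}$.
Hence $d=2$, a contradiction.
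\end{proof}

\section{The imprimitive case}\label{sec_Imprimitive}

It remains to relate the digraphs that are locally $T(2)$ to the quotients of $T(2)$.

\begin{thm}\label{thm_T2}
For a connected digraph $D$ that is locally $T(2)$, the following are equivalent.
\begin{enumerate}[{\em (i)}]
\item $D$ is C-homogeneous.
\item $\Aut(D)$ is transitive on the edges of~$D$.
\item $D\isom T(2)_\sim$ for an $\Aut(T(2))$-invariant equivalence relation~$\sim$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii).
Assume (ii), and let $\varphi$ be an isomorphism from a connected set $A$ onto another.
As $D$ is vertex-transitive, we may assume that $A$ contains an edge and, after composing with an automorphism, that $\varphi$ fixes this edge.
If $u,v$ are adjacent, then a neighbor $w$ of $v$ is determined by $[v,w]$ and by whether $w\in N(u)\cup\{u\}$.
So if $\varphi$ fixes $u$ and~$v$, it fixes all neighbors of $v$ in~$A$.
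By connectedness $\varphi$ is the identity, and (i) follows.

Call $p\colon VT(2)\to VD$ a {\em covering} if it maps each $N(v)\cup\{v\}$ isomorphically onto $N(p(v))\cup\{p(v)\}$.
Once $p$ is given on one triangle at~$v$, there is exactly one way to define it on the other.
As the triangles of $T(2)$ are arranged in a tree, there is exactly one covering that maps a given edge of $T(2)$ to a given edge of~$D$.
Taking $D=T(2)$, we see that $\Aut(T(2))$ acts regularly on the edges of $T(2)$.
Hence (iii) implies (ii).

Finally assume (ii), fix a covering~$p$, and let $u\sim v$ mean $p(u)=p(v)$.
Since $D$ is connected, $p$ is onto on vertices and edges, so $D\isom T(2)_\sim$.
Let $\alpha\in\Aut(T(2))$.
For a suitable $\beta\in\Aut(D)$, the coverings $v\mapsto p(v^\alpha)$ and $v\mapsto p(v)^\beta$ agree on one edge and hence everywhere.
So $\sim$ is $\alpha$-invariant.
\end{proof}

An invariant quotient of $T(2)$ may have larger degree than $T(2)$, and then it need not be C-homogeneous.
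The following example is not used in the proof of the main theorem.

\begin{ex}\label{ex_Quotient}
Let $F$ have vertex set $\Z_3\times\Z_6$ and the edges $(i,b)\to(i+1,b')$ with $b'-b\equiv 0$ or $1\pmod 3$.
Among the pairwise non-adjacent successors of $x=(0,0)$, the vertices $(1,0)$ and $(1,3)$ are twins, but $(1,0)$ and $(1,1)$ are not.
So $F$ is not C-homogeneous.

With $(c_0,c_1,c_2)=(0,1,-1)$, the maps $r\colon(i,b)\mapsto(i+1,b)$ and $s\colon(i,b)\mapsto(i,c_i-b)$ are automorphisms of orders $3$ and~$2$, with $x\to x^r$ and $x^s=x$.
The element $r^{-1}srs$ adds $1,1,-2$ to the second coordinate for $i=0,1,2$, respectively.
Its conjugates under $\langle r\rangle$ generate a group with two orbits on the edges $(0,b)\to(1,b')$, one for each value of $b'-b$ modulo~$3$, and $s$ exchanges these orbits.
Thus $\langle r,s\rangle$ is transitive on the edges of~$F$.

Let $o\in VT(2)$, let $\sigma$ be the involution fixing~$o$, and let $\rho$ rotate a triangle at $o$ so that $o\to o^\rho$.
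A group that acts on a tree without inversions and regularly on its edges is the free product of the stabilizers of two adjacent vertices, provided these vertices lie in different orbits \cite[I.4.1]{Serre}.
Applied to the incidence tree of the vertices and triangles of $T(2)$, this gives $\Aut(T(2))=\langle\rho\rangle*\langle\sigma\rangle$.
So there is a homomorphism $\theta$ with $\theta(\rho)=r$ and $\theta(\sigma)=s$.
The map $o^\gamma\mapsto x^{\theta(\gamma)}$ is well defined and takes the edges of $T(2)$ onto those of~$F$.
Its fibers are the classes of a non-trivial invariant relation $\sim$ with $T(2)_\sim\isom F$.
\end{ex}

\section{The main theorem}

We can now assemble the classification.

\begin{thm}\label{thm_Main}
A connected locally finite digraph $D$ with at least two vertices and at most one end is C-homogeneous if and only if it satisfies one of the following.
\begin{enumerate}[{\em (i)}]
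\item $D\isom C_m[\bar K_n]$ with $m\geq 3$ and $n\geq 1$.
\item $D\isom H[\bar K_n]$ with $n\geq 1$.
\item $D\isom Y_k$ with $k\geq 3$.
\item $D\isom T(2)_\sim$ for a non-trivial $\Aut(T(2))$-invariant equivalence relation~$\sim$, and $d^+=d^-=2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D$ be C-homogeneous.
We show by induction on $d^++d^-$ that $D$ is standard.
If $D$ has no transitive triangle, this follows from Lemmas~\ref{lem_CaseA}, \ref{lem_CaseB} and~\ref{lem_CaseC}.
Otherwise the components of $N^+(x)$ and $N^-(x)$ are finite homogeneous digraphs with at least two vertices and of smaller degree than~$D$.
They are standard by induction, so Lemma~\ref{lem_NonInd} gives $D\isom H[\bar K_n]$.
Thus $D$ satisfies one of (i)--(iii) or is locally $T(2)$.
In the last case Theorem~\ref{thm_T2} gives (iv); the relation is non-trivial because $D$ has an edge and $T(2)$ has more than one end.

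For the converse, let $\varphi$ be an isomorphism between finite connected induced subdigraphs of~$D$.
In cases (i) and (iii) every edge increases the first coordinate by~$1$.
So $\varphi$ shifts this coordinate by a constant, which we may take to be~$0$ after a rotation.
In case (i), $\varphi$ then extends by permutations within the twin classes.
In case (iii), two vertices with different first coordinates have the same second coordinate if and only if they are not adjacent.
Hence $\varphi$ induces a well-defined partial injection of $\{1,\ldots,k\}$, and any permutation extending it yields an automorphism extending~$\varphi$.

In case (ii), by vertex-transitivity we may assume that the domain of $\varphi$ contains an edge $u\to v$.
Composing with an element of $\mathrm{SL}_2(3)$, we may assume that $\varphi$ preserves the first coordinates of $u$ and~$v$.
The first coordinate of any $w$ is determined by $[u,w]$ and $[v,w]$, so $\varphi$ preserves all first coordinates and extends as in case~(i).

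In case (iv), $D$ is edge-transitive and every edge lies on a directed triangle.
The two successors of a vertex are exchanged by an automorphism and so are not adjacent.
Hence $D$ has no transitive triangle.
If every edge lies on just one triangle, then $D$ is locally $T(2)$ and Theorem~\ref{thm_T2} applies.
Otherwise every $2$-arc lies on a directed triangle, and $D$ belongs to case~(i) by Lemma~\ref{lem_Cycle}.
\end{proof}

Together with Lemma~\ref{lem_Hom}, the proof also recovers Lachlan's result that every finite homogeneous digraph with an edge is isomorphic to $C_4$, $\bar K_n[C_3]$, $C_3[\bar K_n]$ or~$H$.

\end{document}
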